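\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}

\newcommand{\ho}[1]{\overline{\left|#1\right|}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\title{On small algebraic integers and the Kronecker--Weber theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a form of the Kronecker--Weber theorem that is uniform in the degree. Let $\beta$ be a nonzero algebraic integer, and let $M$ be the mean of the squared absolute values of its conjugates. Then $\beta$ is a sum of roots of unity as soon as the decomposition groups at the primes $p\le 60M(1+\log M)$ lie in the center of its Galois group. The known classifications of small cyclotomic integers therefore hold for all algebraic integers that satisfy a condition at finitely many explicit primes. We also allow any fixed number of primes to be left out, and we show that the bound cannot be lowered to $\sqrt M/17$. The argument contains a short proof of the classical Kronecker--Weber theorem.
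\end{abstract}

\tableofcontents

\section{Introduction}

In~\cite{Robinson}, R.~M.~Robinson asked which cyclotomic integers have all their conjugates in a disc of given radius. The answers found since then are very rigid. For radius $\sqrt5$, Cassels~\cite{Cassels} determined the infinite families, F.~Robinson and Wurtz~\cite{RW} listed the possible absolute values of a largest conjugate, and Bajpai et al.~\cite{Seven} found the exceptional set. For an arbitrary radius, Loxton~\cite{Loxton} proved that boundedly many roots of unity suffice. Bajpai, Das, Kedlaya and Mello~\cite{BDKM} recently deduced that there are always finitely many families.

Nothing of the kind is true of general algebraic integers, and each of these proofs starts from the knowledge that the number lies in some $\Z[\zeta_N]$. In this paper, we show that the small primes alone account for the rigidity. We need the following notion.

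\begin{defn}[Central Prime]
Let $L$ be a finite Galois extension of $\Q$. A prime $p$ is \emph{central in $L$} if a decomposition group at $p$ is contained in the center of $\Gal(L/\Q)$. It is \emph{central for} an algebraic number $\beta$ if it is central in the Galois closure of $\Q(\beta)$.
\end{defn}

Write $\M(\beta)$ for the mean of $|\beta'|^2$ over the conjugates $\beta'$ of $\beta$. Here is our main theorem.

\begin{thm}[Uniform Kronecker--Weber]\label{main}
Let $\beta$ be a nonzero algebraic integer, and put $M=\M(\beta)$. Then $\beta$ is a cyclotomic integer if and only if every prime
\[ p\le 60M(1+\log M) \]
is central for $\beta$.
\end{thm}

The bound involves neither the degree nor the discriminant. The condition on the primes is by itself far from forcing an abelian Galois group, since a prime that splits completely is central. In Section~\ref{sec:example} we use this to construct non-cyclotomic $\beta$, with $M$ arbitrarily large, for which every prime $p\le\sqrt M/17$ is central. The best possible bound thus lies between the orders $M^{1/2}$ and $M\log M$. We have not closed this gap.

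Theorem~\ref{main} is the case $k=0$ of a statement in which nothing is assumed at $k$ of the primes.

\begin{thm}\label{strong}
Let $\beta$ be a nonzero algebraic integer, let $k\ge0$ be an integer, and put $Y=2^k(k+1)^3\M(\beta)$. If all but at most $k$ of the primes $p\le 60Y(1+\log Y)$ are central for $\beta$, then $\beta$ is a cyclotomic integer.
\end{thm}

Let $\ho{\beta}$ denote the house of $\beta$, the largest absolute value of a conjugate. Since $\M(\beta)\le\ho{\beta}^2$, Theorem~\ref{main} carries the results quoted above over to non-abelian fields. For cyclotomic $\beta$, the three parts below are the theorems of \cite{Loxton}, \cite[Theorem~1.2]{BDKM} and \cite{RW} respectively.

\begin{cor}\label{lists}
Let $R\ge1$. Let $\beta$ be an algebraic integer with $\ho{\beta}\le R$ for which every prime $p\le 60R^2(1+2\log R)$ is central.
\begin{enumerate}
\item For each $\varepsilon>0$, $\beta$ is a sum of $O_\varepsilon(R^{2+\varepsilon})$ roots of unity.
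\item $\beta$ is a value, at a tuple of roots of unity, of one of finitely many polynomials with cyclotomic integer coefficients. These polynomials depend only on $R$.
\item If $R=\sqrt5$, so that only primes below $800$ are involved, then $\ho{\beta}$ is one of
\[ 2\cos(\pi/N),\qquad \sqrt{1+4\cos^2(\pi/N)},\qquad \sqrt{\frac{5+\sqrt{13}}2},\qquad \frac{\sqrt7+\sqrt3}2, \]
with $N$ a positive integer.
\end{enumerate}
\end{cor}

If \emph{every} prime is central for $\beta$, then the theorems of Chebotarev and Kronecker--Weber show that $\beta$ is cyclotomic. Effective forms of Chebotarev's theorem~\cite{LMO} reduce this to finitely many primes, but their bounds depend on the discriminant, which the house does not control. Central Frobenius and inertia elements were used by Amoroso and Dvornicich~\cite{AD}, and by Amoroso, David and Zannier~\cite{ADZ}, to separate roots of unity from all other numbers by a gap in height. Bombieri and Zannier~\cite{BZ} studied heights when many primes split completely. We know of no earlier criterion of this kind for being cyclotomic that holds at every radius and is independent of the degree.

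\medskip

There are two reasons to want such a criterion. The first comes from subfactors. The index of a finite depth subfactor is cyclotomic~\cite{ENO}, and this fact is used to rule out candidate principal graphs~\cite{CMS}. By Theorem~\ref{main}, when the norm of a graph fails to be cyclotomic, the failure can be seen at a prime bounded in terms of the norm, however many vertices the graph has. The second is to understand where the roots of unity in Loxton's theorem come from. Our proof constructs them. When the small primes are unramified and central, their Frobenius automorphisms $\sigma_p$ extend multiplicatively to automorphisms $\sigma_a$, and the first coefficients of
\[ F(t)=\exp\Big(\sum_a \sigma_a(\beta)\frac{t^a}{a}\Big) \]
are algebraic integers. The bound on $\M(\beta)$ forces $F$ to agree to high order with a rational function of small degree. The zeros and poles of that function turn out to be roots of unity. The same argument proves the classical Kronecker--Weber theorem, without class field theory, Kummer theory or higher ramification groups (Corollary~\ref{KW}).

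Several ingredients are borrowed. The integrality of $F$ is Dwork's lemma~\cite{Dwork}. Series of this shape over number fields are studied by Schwarz, Vologodsky and Walcher~\cite{SVW} and by M\"uller~\cite{Muller}, who takes the rationality of an associated series as a hypothesis. The principle that a power series with integer coefficients and mild behavior in the unit disc is rational is due to Salem~\cite{Salem} and Cantor~\cite{Cantor}. Lemma~\ref{pade} is a finite and quantitative result of that type. Borger and de Smit~\cite{BdS} relate rings with commuting Frobenius lifts at all primes to cyclotomic fields, using the Kronecker--Weber theorem as an input. Finally, the identities for $\M$ in Section~\ref{sec:ramified} are those of Cassels~\cite{Cassels}.

\subsection{Some Notation}

A \emph{Galois field} is a finite Galois extension of $\Q$, and $\OO_L$ is the ring of integers of $L$. The symbol $\zeta_N$ denotes a primitive $N$th root of unity. Since $\Z[\zeta_N]$ is the ring of integers of $\Q(\zeta_N)$, an algebraic integer lies in a cyclotomic field exactly when it is a sum of roots of unity. It is then called \emph{cyclotomic}.

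For any number field $K$ containing $\beta$, we have
\[ \M(\beta)=\frac1{[K:\Q]}\sum_{\tau:K\to\C}|\tau\beta|^2. \]
Conjugate numbers have the same value of $\M$. A nonzero algebraic integer has norm at least $1$ in absolute value, so it has $\M\ge1$ by the inequality of arithmetic and geometric means. We write $A^*$ for the conjugate transpose of a complex matrix $A$.

\section{Some Preliminary Results}

\subsection{Properties of Central Primes}

Every prime is central in an abelian field. We also need the following.

\begin{lem}\label{central}
A prime that is central in a Galois field is central in each Galois subfield. A prime that is central in two Galois fields is central in their compositum. If $p$ is unramified and central in $L$, there is an element $\sigma_p$ of the center of $\Gal(L/\Q)$ with
\[ \sigma_p(z)\equiv z^p \pmod{p\OO_L}\qquad\text{for all } z\in\OO_L. \]
\end{lem}

\begin{proof}
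Restriction to a Galois subfield maps decomposition groups onto decomposition groups, and maps the center into the center. The Galois group of a compositum embeds in the product of the two Galois groups. This gives the first two claims. For the third, the Frobenius elements at the primes above $p$ are conjugate and central, hence equal. Their common value satisfies the congruence modulo each prime above $p$, and the intersection of these primes is $p\OO_L$.
\end{proof}

\subsection{Multiplication by $1-\zeta_p$}

At a prime about which we know nothing, divisibility will take the place of the Frobenius congruence. The next lemma measures what this costs.

\begin{lem}\label{multiply}
Let $S$ be a set of at most $k$ primes, and let $\eta$ be an algebraic number. The roots $\zeta_p$, $p\in S$, can be chosen so that $\gamma=\prod_{p\in S}(1-\zeta_p)$ satisfies
\[ \M(\gamma\eta)\le 2^k(k+1)\M(\eta). \]
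For each $p\in S$, the number $\gamma^{p-1}/p$ is an algebraic integer.
\end{lem}

\begin{proof}
The mean of $|1-\omega|^2$ over the primitive $p$th roots of unity $\omega\in\C$ is $2p/(p-1)$. Fix an embedding $\tau$ of $\Q(\eta,\zeta_p:p\in S)$. The mean of $|\tau(\gamma\eta)|^2$ over all choices of the $\zeta_p$ is
\[ |\tau\eta|^2\prod_{p\in S}\frac{2p}{p-1}\le|\tau\eta|^2\,2^k\prod_{j=2}^{k+1}\frac j{j-1}=2^k(k+1)|\tau\eta|^2. \]
Averaging over $\tau$ shows that some choice satisfies the inequality. The last claim holds because $(1-\zeta_p)^{p-1}$ is $p$ times a unit.
\end{proof}

\subsection{Dwork's Lemma}

Here and in Section~\ref{sec:unramified} we consider the following situation.
\begin{itemize}
\item[$(*)$] $L$ is a Galois field, $n$ is a positive integer, and $S$ is a finite set of primes. Every prime $p\le n$ outside $S$ is unramified and central in $L$. The number $\beta\in\OO_L$ satisfies $\beta^{p-1}\in p\OO_L$ for every $p\in S$.
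\end{itemize}
Call a positive integer $a$ \emph{good} if all its prime factors are at most $n$ and lie outside $S$. For good $a=\prod p^{e_p}$, put $\sigma_a=\prod\sigma_p^{e_p}$. Define
\begin{equation}\label{ya}
y_a=\begin{cases}\sigma_a(\beta)&\text{if $a$ is good,}\\0&\text{otherwise,}\end{cases}
\qquad\qquad
F(t)=\exp\Big(\sum_{a\ge1}y_a\frac{t^a}a\Big)=\sum_{m\ge0}h_mt^m.
\end{equation}
Then $y_1=\beta$, and
\begin{equation}\label{shift}
y_{pa}=\sigma_p(y_a)\qquad\text{for every good prime $p$ and every } a\ge1.
\end{equation}

\begin{lem}\label{dwork}
In the situation $(*)$, the numbers $h_0,\dots,h_n$ lie in $\OO_L$.
\end{lem}

\begin{proof}
Fix a prime $p$, and let $\OO=\OO_L\otimes\Z_{(p)}$. It suffices to show that $h_m\in\OO$ for $m\le n$. There are three cases.

\begin{itemize}
\item \emph{$p>n$.} The number $m!\,h_m$ is a polynomial in $y_1,\dots,y_m$ with integer coefficients, and $m!$ is prime to $p$.

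\item \emph{$p\in S$.} Here $F$ is the product of the series $\exp(y_at^a/a)$ with $p\nmid a$. Let $v$ be a valuation of $L$ above $p$, with $v(p)=1$. Then $v(y_a)\ge1/(p-1)$, while $v(j!)\le j/(p-1)$. So each coefficient $y_a^j/(a^jj!)$ lies in $\OO$.

\item \emph{$p$ is good.} Let $F^\sigma$ be the series obtained by applying $\sigma_p$ to the coefficients of $F$. By~\eqref{shift},
\[ F(t)^p=F^\sigma(t^p)\,E(t),\qquad\text{where}\quad E(t)=\exp\Big(p\sum_{p\nmid a}y_a\frac{t^a}a\Big). \]
Since $p^j/j!\in p\Z_{(p)}$ for $j\ge1$, we have $E\in1+pt\,\OO[[t]]$. Now $h_0=1$. Suppose that $m\ge1$ and that $F_0=\sum_{i<m}h_it^i$ has coefficients in $\OO$. Writing $[t^m]$ for the coefficient of $t^m$, the displayed identity gives
\[ ph_m+[t^m]\,F_0(t)^p=[t^m]\,F_0^\sigma(t^p)E(t). \]
By Lemma~\ref{central}, $F_0(t)^p\equiv F_0^\sigma(t^p)\equiv F_0^\sigma(t^p)E(t)$ modulo $p\OO$. Hence $ph_m\in p\OO$, and the induction is complete. \qedhere
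\end{itemize}
\end{proof}

\section{An upper bound for the degree of $F$}

The following lemma is the only place where size is played against integrality. It involves no Galois theory.

\begin{lem}\label{pade}
Let $y_1,\dots,y_n$ be algebraic numbers. Suppose that the coefficients $h_0,\dots,h_n$ of $F(t)=\exp\big(\sum_{a\le n}y_at^a/a\big)$ are algebraic integers. Let $d$ be an integer with $0\le d<n$ and
\begin{equation}\label{dbound}
(d+1)\log2>\sum_{a=1}^n\frac{\M(y_a)}a.
\end{equation}
Then there are an integer $e$ with $0\le e\le d$, a finite set $X$ of nonzero algebraic numbers, and nonzero integers $c_x$ with $\sum_{x\in X}|c_x|\le2(d-e)$, such that
\[ y_a=\sum_{x\in X}c_x\,x^a\qquad\text{for } 1\le a\le n-e. \]
\end{lem}

\begin{rem}
The estimate~\eqref{szego} below is the inequality underlying Szeg\H{o}'s strong limit theorem. Its derivation from Schur functions goes back to Gessel~\cite{Gessel}. What matters here is that its right side does not depend on the number of rows.
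\end{rem}

\begin{proof}
Put $r=d+1$, and set $h_m=0$ for $m<0$. Consider the $r\times(n+1)$ matrix
\[ T=(h_{m-i})_{0\le i<r,\ 0\le m\le n}, \]
whose rows list the coefficients of $F,tF,\dots,t^dF$ up to $t^n$. Let $K=\Q(y_1,\dots,y_n)$. For an embedding $\tau:K\to\C$, write $T_\tau$ for the image of $T$.

We first claim that
\begin{equation}\label{szego}
\det(T_\tau T_\tau^*)\le\exp\Big(\sum_{a=1}^n\frac{|\tau y_a|^2}a\Big).
\end{equation}
The ring of symmetric functions over $\Q$ is freely generated by the power sums. Map it to $\C$ by sending the $a$th power sum to $\tau y_a$ for $a\le n$, and to $0$ for $a>n$. The $m$th complete symmetric function then goes to $\tau h_m$. Let $s_\lambda\in\C$ be the image of the Schur function of the partition $\lambda$. We use two classical identities~\cite[Chapter~I, (3.4), (4.1) and (4.3)]{Macdonald}. The Jacobi--Trudi identity gives
\[ s_\lambda=\det\big(\tau h_{\lambda_u-u+v}\big)_{1\le u,v\le r} \]
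when $\lambda$ has at most $r$ parts. The Cauchy identity, applied to this specialization and its complex conjugate, gives
\[ \sum_\lambda|s_\lambda|^2z^{|\lambda|}=\exp\Big(\sum_{a=1}^n|\tau y_a|^2\frac{z^a}a\Big). \]
The right side is entire in $z$, so we may put $z=1$.

Take columns $m_0<\dots<m_{r-1}$ of $T_\tau$. By the first identity, the corresponding minor is $s_\lambda$, where $\lambda_{r-j}=m_j-j$. Different sets of columns give different partitions. The Cauchy--Binet formula therefore gives $\det(T_\tau T_\tau^*)\le\sum_\lambda|s_\lambda|^2$, which is~\eqref{szego}.

Next write $T=(U\mid W)$, where $U$ consists of the first $r$ columns. The matrix $U$ is triangular with ones on the diagonal. Hence $A=U^{-1}W$ has entries in $\OO_K$, and
\[ \det(T_\tau T_\tau^*)=\det(I+A_\tau A_\tau^*). \]
Suppose that the rows of $W$ are linearly independent. Then $A$ has a nonzero $r\times r$ minor $\Delta\in\OO_K$. If $\mu_1,\dots,\mu_r\ge0$ are the eigenvalues of $A_\tau A_\tau^*$, then
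\[ \det(I+A_\tau A_\tau^*)=\prod_{i=1}^r(1+\mu_i)\ge2^r\prod_{i=1}^r\sqrt{\mu_i}=2^r\sqrt{\det(A_\tau A_\tau^*)}\ge2^r|\tau\Delta|, \]
again by Cauchy--Binet. Combine this with~\eqref{szego}, take logarithms, and average over $\tau$. As the norm of $\Delta$ is a nonzero integer, we obtain
\[ r\log2\le\sum_{a=1}^n\frac{\M(y_a)}a. \]
This contradicts~\eqref{dbound}, so the rows of $W$ are dependent.

A dependence gives a nonzero $Q\in K[t]$ of degree at most $d$ such that the coefficients of $t^{d+1},\dots,t^n$ in $QF$ vanish. Thus $QF\equiv P\pmod{t^{n+1}}$ for a polynomial $P$ of degree at most $d$. After scaling, we may write $Q=t^eQ_0$ with $Q_0(0)=1$ and $e\le d$. Since $F(0)=1$, we also have $P=t^eP_0$ with $P_0(0)=1$. Therefore
\[ F\equiv\frac{P_0}{Q_0}=\frac{\prod_i(1-u_it)}{\prod_j(1-w_jt)}\pmod{t^{\,n+1-e}}, \]
where the $u_i$ and $w_j$ are nonzero algebraic numbers and each product has at most $d-e$ factors. Taking logarithms gives $y_a=\sum_jw_j^a-\sum_iu_i^a$ for $1\le a\le n-e$. It remains to collect equal terms.
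\end{proof}

\section{If the small primes are unramified and central, then $\beta$ is cyclotomic}\label{sec:unramified}

\begin{lem}\label{roots}
In the situation $(*)$, suppose that $\beta\ne0$. Let $q$ be a prime outside $S$, and put
\[ d=\left\lfloor\frac{\M(\beta)(1+\log n)}{\log2}\right\rfloor. \]
If $n\ge4qd$, then $\beta$ is a sum of at most $2d$ roots of unity.
\end{lem}

\begin{proof}
Since $\M(\beta)\ge1$, we have $d\ge1$. Hence $d<n$ and $q\le n$, so $q$ is good. The numbers $y_a$ of~\eqref{ya} satisfy $\M(y_a)\le\M(\beta)$, and $\sum_{a\le n}1/a\le1+\log n$. So~\eqref{dbound} holds. The coefficients $h_0,\dots,h_n$ depend only on $y_1,\dots,y_n$, and they are integral by Lemma~\ref{dwork}. Lemma~\ref{pade} now provides $e$, $X$ and $c_x$ with
\[ y_a=\sum_{x\in X}c_xx^a\quad(1\le a\le n-e),\qquad\qquad |X|\le\sum_{x\in X}|c_x|\le2(d-e). \]
In particular $\beta=y_1=\sum c_xx$. It is enough to show that each $x\in X$ is a root of unity.

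Extend $\sigma_q$ to an automorphism $\sigma$ of a Galois field containing $L$ and $X$. If $1\le a\le4(d-e)$, then $qa\le n-4qe\le n-e$. So~\eqref{shift} gives
\[ \sum_{x\in X}c_x\,(x^q)^a=\sum_{x\in X}c_x\,(\sigma x)^a\qquad\text{for }1\le a\le4(d-e). \]
At most $4(d-e)$ distinct numbers occur among the $x^q$ and the $\sigma x$, and none is zero. Their Vandermonde determinant does not vanish, so each of them has the same total coefficient on the two sides. The $\sigma x$ are distinct and have nonzero coefficients. Hence
\[ \sigma X\subseteq\{x^q:x\in X\}. \]
The left side has $|X|$ elements and the right side has at most $|X|$, so they are equal. It follows that $\pi(x)=\sigma^{-1}(x^q)$ is a permutation of $X$. Its iterates are $\pi^j(x)=\sigma^{-j}(x^{q^j})$. Choose $j\ge1$ so that $\pi^j$ and $\sigma^j$ are both the identity. Then $x^{q^j}=x$ for all $x\in X$, as required.
\end{proof}

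\begin{rem}
For an illustration, take $\beta=\sqrt5$ and $S=\{5\}$. Then $y_a=\left(\frac a5\right)\sqrt5$ for $a\le n$. With $\zeta=e^{2\pi i/5}$, the rational function is
\[ \frac{(1-\zeta^2t)(1-\zeta^3t)}{(1-\zeta t)(1-\zeta^4t)}, \]
and the lemma returns the Gauss sum $\sqrt5=\zeta-\zeta^2-\zeta^3+\zeta^4$.
\end{rem}

\subsection{Theorem~\ref{strong} when the central primes are unramified}

\begin{lem}\label{unram}
Let $M\ge1$ and $k\ge0$, and put $Y=2^k(k+1)^3M$ and $B=60Y(1+\log Y)$. Let $L$ be a Galois field, and let $S$ be a set of at most $k$ primes. Suppose that every prime $p\le B$ outside $S$ is unramified and central in $L$. Then every $\eta\in\OO_L$ with $\M(\eta)\le M$ is cyclotomic.
\end{lem}

\begin{proof}
We may assume that $\eta\neq0$. Take $\gamma$ as in Lemma~\ref{multiply}, and put
\[ \beta=\gamma\eta,\qquad L_1=L(\zeta_p:p\in S),\qquad n=\lfloor B\rfloor. \]
The primes $p\le n$ outside $S$ are unramified in $L_1$, and they are central in $L_1$ by Lemma~\ref{central}. So $(*)$ holds for $L_1$, $n$, $S$ and $\beta$. Moreover $\M(\beta)\le2^k(k+1)M$.

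The $j$th prime is at most $2j^2$, so there is a prime $q\le2(k+1)^2$ outside $S$. Also
\[ 1+\log B\le1+\log60+2\log Y\le5.1\,(1+\log Y). \]
With $d$ as in Lemma~\ref{roots}, it follows that
\[ 4qd\le\frac{8Y(1+\log B)}{\log2}\le\frac{40.8}{\log2}\,Y(1+\log Y)\le B. \]
Since $4qd$ is an integer, $4qd\le n$. By Lemma~\ref{roots}, $\beta$ is cyclotomic. Hence $\eta=\beta/\gamma$ lies in a cyclotomic field.
\end{proof}

\begin{rem}
When $k=0$ we have $\gamma=1$ and $q=2$. The proof then writes $\eta$ as a sum of at most $2d\le15M(1+\log M)$ roots of unity, without appeal to Loxton's theorem.
\end{rem}

\subsection{The classical theorem}

\begin{cor}[Kronecker--Weber]\label{KW}
Every finite abelian extension $L$ of $\Q$ lies in a cyclotomic field.
\end{cor}

\begin{proof}
Write $L=\Q(\eta)$ with $0\ne\eta\in\OO_L$. Every prime is central in $L$. Apply Lemma~\ref{unram} with $S$ the set of ramified primes, $k=|S|$ and $M=\M(\eta)$.
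\end{proof}

No form of this theorem, local or global, was used in Lemmas~\ref{central}--\ref{unram}.

\section{Ramification at a central prime can be removed}\label{sec:ramified}

Placing a prime in $S$ roughly doubles the bound, so we cannot treat all ramified primes in that way. A ramified \emph{central} prime can be removed at no cost.

\begin{lem}\label{remove}
Let $p$ be central in the Galois field $L$. There are a Galois field $L'$ and a root of unity $\zeta$ with the following properties.
\begin{enumerate}
\item The prime $p$ is unramified in $L'$. Every prime that is unramified in $L$ is unramified in $L'$, and every prime that is central in $L$ is central in $L'$.
\item Every $\beta\in\OO_L$ is a $\Z[\zeta]$-linear combination of numbers $\eta\in\OO_{L'}$ with $\M(\eta)\le\M(\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the local Kronecker--Weber theorem: every finite abelian extension of $\Q_p$ lies in $\Q_p(\zeta_N)$ for some $N$~\cite[Theorem~14.2]{Washington}. A completion of $L$ above $p$ is abelian over $\Q_p$, so it lies in an unramified extension of $\Q_p(\zeta_{p^m})$ for some $m\ge1$. Put $\zeta=\zeta_{p^m}$ and $E=L(\zeta)$. The ramification index of $p$ in $E$ is then exactly $\varphi(p^m)$.

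By Lemma~\ref{central}, $p$ is central in $E$. So all primes of $E$ above $p$ have the same inertia group, and this group is normal. Its fixed field $L'$ is Galois over $\Q$ and unramified at $p$. A prime other than $p$ that is unramified in $L$ is unramified in $E$, hence in $L'$. Together with Lemma~\ref{central}, this proves the first property.

Since $\Q(\zeta)$ is totally ramified at $p$, we have $L'\cap\Q(\zeta)=\Q$. Comparing degrees gives $E=L'(\zeta)$. The discriminants of $L'$ and $\Q(\zeta)$ are coprime, so $\OO_E=\OO_{L'}[\zeta]$ by~\cite[Chapter~I, Proposition~2.11]{Neukirch}. We prove the second property for all $\beta\in\OO_{L'}[\zeta_{p^m}]$, by induction on $m$.

\begin{itemize}
\item \emph{$m\ge2$.} Write $\beta=\sum_{j=0}^{p-1}\eta_j\zeta^j$ with $\eta_j\in\OO_{L'}[\zeta^p]$. Each embedding of $L'(\zeta^p)$ has $p$ extensions to $L'(\zeta)$, and their values at $\zeta$ differ by the $p$th roots of unity. Averaging over them gives
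\[ \M(\beta)=\sum_{j=0}^{p-1}\M(\eta_j). \]
So $\M(\eta_j)\le\M(\beta)$, and the induction hypothesis applies to each $\eta_j$.

\item \emph{$m=1$.} Write $\beta=\sum_{j=0}^{p-1}\eta_j\zeta^j$ with $\eta_j\in\OO_{L'}$ and $\eta_{p-1}=0$. For complex numbers $z_0,\dots,z_{p-1}$, we have
\[ \sum_{\omega^p=1,\ \omega\ne1}\Big|\sum_jz_j\omega^j\Big|^2=p\sum_j|z_j|^2-\Big|\sum_jz_j\Big|^2=\sum_{i<j}|z_i-z_j|^2. \]
Applying this at each embedding of $L'$ gives
\begin{equation}\label{cassels}
(p-1)\M(\beta)=\sum_{0\le i<j\le p-1}\M(\eta_i-\eta_j).
\end{equation}
Form a graph on $\{0,\dots,p-1\}$ by joining $i$ and $j$ when $\M(\eta_i-\eta_j)\le\M(\beta)$. If it were disconnected, at least $p-1$ pairs would not be joined, and their contribution would exceed the left side of~\eqref{cassels}. So the graph is connected. Following a path from $j$ to $p-1$ expresses $\eta_j=\eta_j-\eta_{p-1}$ as a sum of elements of $\OO_{L'}$, each with $\M\le\M(\beta)$. \qedhere
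\end{itemize}
\end{proof}

\subsection{Proof of Theorems~\ref{main} and~\ref{strong}}

Let $\beta$ and $k$ be as in Theorem~\ref{strong}. Put $M=\M(\beta)$ and $B=60Y(1+\log Y)$. Let $L$ be the Galois closure of $\Q(\beta)$, and let $S$ be the set of primes $p\le B$ that are not central in $L$. Then $|S|\le k$.

Apply Lemma~\ref{remove} in turn at each prime $p\le B$ outside $S$. We reach a Galois field $L'$ in which all these primes are unramified and central. We also obtain $\beta$ as a linear combination, with cyclotomic integer coefficients, of numbers $\eta\in\OO_{L'}$ with $\M(\eta)\le M$. Each such $\eta$ is cyclotomic by Lemma~\ref{unram}, and so $\beta$ is cyclotomic. This proves Theorem~\ref{strong}.

The case $k=0$ is one direction of Theorem~\ref{main}. The other holds because a cyclotomic integer generates an abelian field. \qed

\section{The primes up to $\sqrt M/17$ do not suffice}\label{sec:example}

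\begin{lem}\label{example}
For every odd prime $\ell$ there is a non-cyclotomic algebraic integer $\beta$ with $\ho{\beta}<17\ell$ for which every prime $p<\ell$ is central.
\end{lem}

We perturb a polynomial with consecutive integer roots, in the manner of the construction of totally $p$-adic numbers in~\cite{BZ}.

\begin{proof}
Let $D$ be the least common multiple of $1,\dots,\ell-1$. Put
\[ g(z)=\prod_{i=1}^{\ell}(z-i),\qquad c=(\ell-1)!\,D^2,\qquad f=g+c, \]
and let $\beta$ be a root of $f$.

Modulo $\ell$, $f$ is the Artin--Schreier polynomial $z^\ell-z+c$ with $c\not\equiv0$. So $f$ is irreducible. On $[i,i+1]$, where $1\le i<\ell$, we have $|g|\le i!\,(\ell-i)!\le(\ell-1)!<c$. Hence $f>0$ on $[1,\infty)$. On $(-\infty,1]$, $f$ increases from $-\infty$. Thus exactly one of the $\ell$ conjugates of $\beta$ is real. The field $\Q(\beta)$ is therefore not Galois, and $\beta$ is not cyclotomic.

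Chebyshev's estimate $D\le4^\ell$ gives $c<(16\ell)^\ell$. A root $z$ of $f$ has $\prod_i|z-i|=c$, so $|z-i|<16\ell$ for some $i$. Hence $\ho{\beta}<17\ell$.

Finally, let $p<\ell$ be prime, and let $1\le i\le\ell$. The integer $g'(i)=\pm(i-1)!\,(\ell-i)!$ divides $(\ell-1)!$, so $b_i=c/g'(i)$ is a multiple of $D^2$. We have
\[ \frac{f(i+b_iu)}c=1+u\prod_{j\ne i}\Big(1+\frac{b_i}{i-j}\,u\Big). \]
Each $b_i/(i-j)$ is a multiple of $D$, hence of $p$. So this polynomial in $u$ has integer coefficients and is congruent to $1+u$ modulo $p$. By Hensel's lemma, $f$ has a root in $i+D^2\Z_p$. These $\ell$ sets are disjoint, because each nonzero $i-j$ divides $D$ and $p$ divides $D$. So $f$ splits over $\Q_p$, and the decomposition groups at $p$ are trivial.
\end{proof}

For these $\beta$, the number $M=\M(\beta)$ satisfies $\sqrt M/17<\ell$, and it tends to infinity with $\ell$ by Theorem~\ref{main}. So the bound in that theorem cannot be replaced by $\sqrt M/17$, even for large $M$.

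\begin{rem}
The hypothesis of Theorem~\ref{main} also cannot be restricted to unramified primes. Let $N$ be the product of the primes up to any $B\ge3$. Then $2^{1/N}$ is not cyclotomic and has house less than $\sqrt2$, yet every prime $p\le B$ ramifies in its Galois closure.
\end{rem}

\end{document}
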